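\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\OO}{\mathscr O}
\newcommand{\KK}{\mathscr K}
\newcommand{\FF}{\mathscr F}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[The Kummini--Masuti theorem]
{A short proof of the Kummini--Masuti theorem on normalized blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

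\begin{abstract}
Let $I$ be an $\fm$-primary ideal in a three-dimensional analytically
unramified Cohen--Macaulay local ring $(R,\fm)$, with $\bar e_3(I)=0$.
Kummini and Masuti showed that the normalized blow-up of $I$ is
Cohen--Macaulay. Under an additional hypothesis, they used
Boij--S\"oderberg theory to show that a certain obstruction to the
Cohen--Macaulayness of the normalized extended Rees ring has length at least
three unless it vanishes. We prove their whole theorem, without the
additional hypothesis, using one lemma on valuations, long exact sequences
and linear algebra in a three-dimensional vector space. We also give an
example in a regular local ring where the length is exactly three; it
disproves a conjecture of Itoh.
\end{abstract}

\maketitle

\section{Results}\label{sec:results}

Throughout, $(R,\fm,\Bbbk)$ is an analytically unramified Cohen--Macaulay
Noetherian local ring of dimension three, and $I$ is an $\fm$-primary ideal.
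A bar denotes integral closure, and $\overline{I^n}=R$ for $n\le0$. Put
\[
\mathscr R=\bigoplus_{n\ge0}\overline{I^n}t^n,\qquad
A=\bigoplus_{n\in\ZZ}\overline{I^n}t^n,\qquad
G=A/t^{-1}A,\qquad \fn=(It,t^{-1})A.
\]
On the normalized blow-up $X=\Proj\mathscr R$, the invertible ideal
$\OO_X(1)=I\OO_X$ cuts out the divisor $E=\Proj G$. The \emph{normal Hilbert
coefficients} $\bar e_i(I)$ are defined by
\[
\length_R\bigl(R/\overline{I^{n+1}}\bigr)
=\sum_{i=0}^3(-1)^i\bar e_i(I)\binom{n+3-i}{3-i}\qquad(n\gg0).
\]

Itoh identified $\bar e_3(I)$ with the length of $\HH^2(X,\OO_X)$
\cite[p.~114]{It92}. His conjecture \cite[p.~116]{It92} predicts that, for
Gorenstein $R$, the vanishing of this number makes $A$ Cohen--Macaulay. He
settled the case $\overline I=\fm$, and Corso, Polini and Rossi \cite{CPR}
extended that case to rings of small type. Our subject is the following
theorem of Kummini and Masuti \cite[Theorem~1.1]{KM}, whose last part we
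state in a stronger form.

\begin{theorem}\label{thm:main}
Assume that $\bar e_3(I)=0$, that is, $\HH^2(X,\OO_X)=0$.
\begin{enumerate}
\item\label{a}
The module $\HH^3_\fn(A)$ is zero, and the schemes $X$ and $E$ are
Cohen--Macaulay.

\item\label{b}
Both $\HH^2(E,\OO_E(-1))$ and $\HH^2(X,\OO_X(-1))$ have length
$\bar e_2(I)$, and the latter embeds in
$(0:_{\HH^3_\fm(R)}\overline I)$.

\item\label{c}
If $Q=(x,y,z)$ is a reduction of $I$, then there is an exact sequence
\[
0\to\frac{\overline{I^2}}{Q\overline I}\to\HH^2(X,\OO_X(-1))\to
\HH^1(X,\OO_X(1))^{\oplus3}\xrightarrow{\ \phi\ }\HH^1(X,\OO_X(2))\to0,
\]
in which $\phi$ is the Koszul map $(xt,yt,zt)$. In terms of $A$, it reads
\[
0\to\frac{\overline{I^2}}{Q\overline I}\to\HH^3_{It}(A)_{-1}\to
\bigl(\HH^2_{It}(A)_1\bigr)^{\oplus3}\xrightarrow{\ \phi\ }
\HH^2_{It}(A)_2\to0.
\]
The ring $A$ is Cohen--Macaulay exactly when $\HH^1(X,\OO_X(1))=0$.

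\item\label{d}
In the situation of \eqref{c}, if $A$ is not Cohen--Macaulay, then the
$R$-module $\ker\phi$ needs at least three generators. In particular,
$\length_R(\ker\phi)\ge3$.
\end{enumerate}
\end{theorem}

By \eqref{b} and \eqref{c}, the length in \eqref{d} is
\begin{equation}\label{eq:defect}
\length_R(\ker\phi)=\bar e_2(I)-
\length_R\bigl(\overline{I^2}/Q\overline I\bigr).
\end{equation}

Kummini and Masuti bound this length when $R$ contains a field or
$\overline I=\fm$. They push $\OO_E$ forward to $\mathbb P^2$, decompose its
cohomology table by Boij--S\"oderberg theory, and exclude one remaining table
by local duality and minimal free resolutions. Their proof of \eqref{a} uses
Itoh's vanishing theorem \cite[Theorem~2]{It88}, his specialization theorem
\cite[Theorem~1]{It92}, and a comparison of two spectral sequences.

A second route to the length bound, with no restriction on $R$ or $I$, comes
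from the work of Masuti, Ozeki, Rossi and Truong. Itoh's inequalities
\cite[Theorem~2]{It92} exclude the value $1$ for the right side of
\eqref{eq:defect}, and \cite[Theorem~3.6]{MORT} shows that the value $2$
forces $\bar e_3(I)\neq0$. That implication rests on a structure theorem for
Sally modules \cite[Theorem~3.1]{MOR}. Thus the unrestricted length bound is
not new here.

Our proof uses none of these theorems and no spectral sequence. Its main
point is that the module $M=\bigoplus_n\HH^1(X,\OO_X(n))$ is generated in
degree one, and that \emph{all} its relations over the polynomial ring on
$xt,yt,zt$ come from $\ker\phi$. Two linear relations in three variables are
too few to make $M$ vanish in large degrees, as Serre vanishing requires.
This gives \eqref{d}. For \eqref{a}, we prove one vanishing lemma and apply
it both to $X$ and to a generic hyperplane section of $X$.

Several ingredients are borrowed. The lemma is a geometric form of Itoh's
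vanishing theorem, and the passage to a $q$th power in its proof plays the
role of the fractional powers in \cite{It88} and \cite[Theorem~1.2]{HU}.
Generic sections are used in \cite{It92,KM}, and their description on charts
appears in the proof of \cite[Theorem~2.1]{HU}. The Veronese argument in
\eqref{a}, the computation in \eqref{b} and the use of the Koszul complex in
\eqref{c} follow \cite{KM}.

Section~\ref{sec:prelim} recalls standard facts about $X$.
Section~\ref{sec:vanishing} contains the vanishing lemma, and
Section~\ref{sec:proofs} the proof of the theorem.
Section~\ref{sec:remarks}, which is not needed for the proof, refines
\eqref{d} and shows that its bound is attained in a regular ring. In
particular, Itoh's conjecture is false.

\section{Preliminaries}\label{sec:prelim}

Write $I=(a_1,\dots,a_r)$. The ring $A$ is the integral closure of
$R[It,t^{-1}]$ in $R[t,t^{-1}]$, and $\mathscr R$ is finite over $R[It]$
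because $R$ is analytically unramified \cite{Re}. Hence $X$ is projective
over $R$, and $\OO_X(1)$ is ample and generated by the sections $a_it$. The
charts
\[
\Spec B_i,\qquad B_i=(A_{a_it})_0,
\]
cover $X$. In $B_i$ the element $a_i$ is a non-zero-divisor defining $E$, and
$B_i$ is integrally closed in $B_i[1/a_i]=R[1/a_i]$.

Since $R$ is equidimensional and universally catenary, the dimension formula
shows that every component of $E$ has dimension two. The complement
$U=X\smallsetminus E$ is the punctured spectrum of $R$. Consequently, for a
coherent sheaf on $X$, the module $\HH^i$ has finite length for $i>0$ and
vanishes for $i>2$. As $R$ has depth three,
\[
\HH^0(U,\OO_U)=R,\qquad \HH^1(U,\OO_U)=0,\qquad
\HH^2(U,\OO_U)=\HH^3_\fm(R).
\]
Restriction to $U$ embeds each $\HH^0(X,\OO_X(n))$ in $R$. The ring
$\bigoplus_{n\ge0}\HH^0(X,\OO_X(n))t^n\subseteq R[t]$ is finite over
$\mathscr R$, hence equal to it. Since $\OO_X\subseteq\OO_X(n)$ for $n\le0$,
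we get
\begin{equation}\label{eq:H0}
\HH^0(X,\OO_X(n))=\overline{I^n}\qquad(n\in\ZZ).
\end{equation}

Put $M_n=\HH^1(X,\OO_X(n))$. The sequence of cohomology with supports in $E$
gives exact sequences
\begin{gather}
\HH^1_E(X,\OO_X(n))\to M_n\to0,\label{eq:supp1}\\
0\to\HH^2_E(X,\OO_X(n))\to\HH^2(X,\OO_X(n))\to\HH^3_\fm(R).\label{eq:supp2}
\end{gather}
The \v Cech complex on the $a_it$, together with \eqref{eq:H0}, gives
\begin{equation}\label{eq:cech}
\HH^0_{It}(A)=\HH^1_{It}(A)=0,\qquad
\HH^{i+1}_{It}(A)_n=\HH^i(X,\OO_X(n))\quad(i\ge1).
\end{equation}
In the standard exact sequence
\[
\cdots\to\HH^i_\fn(A)\to\HH^i_{It}(A)\to\HH^i_\fm(R)[t,t^{-1}]\to\cdots,
\]
the second map inverts $t^{-1}$, which amounts to restricting to $U$.
Therefore
\begin{equation}\label{eq:dictionary}
\HH^0_\fn(A)=\HH^1_\fn(A)=0,\qquad \HH^2_\fn(A)_n=M_n,\qquad
\HH^3_\fn(A)_n=\HH^2_E(X,\OO_X(n)).
\end{equation}
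The radical of $\fn$ is the homogeneous maximal ideal of $A$, of height four.
So $A$ is Cohen--Macaulay if and only if $\HH^2_\fn(A)=\HH^3_\fn(A)=0$.

\section{Vanishing in non-positive degrees}\label{sec:vanishing}

Nothing in this section depends on the value of $\bar e_3(I)$.

\begin{lemma}\label{lem:vanishing}
Let $Y$ be a projective scheme over a Noetherian local ring. Let $D$ be an
effective Cartier divisor supported in the closed fibre, with all components
of positive dimension, such that $\OO_Y(1):=\OO_Y(-D)$ is ample. If $\OO_Y$
is integrally closed in $\KK:=\bigcup_{m\in\ZZ}\OO_Y(m)$, then
$\HH^1_D(Y,\OO_Y(n))=0$ for all $n\le0$.
\end{lemma}

\begin{proof}
Let $\eta$ be an associated point of $D$, let $(B,\fp)$ be the local ring of
$Y$ at $\eta$, and let $a\in B$ define $D$. There is
$b\in B[1/a]\smallsetminus B$ with $b\fp\subseteq B$. As $b$ is not integral
over $B$, we have $b\fp\not\subseteq\fp$, so $b\fp=B$. Thus $\fp$ is
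principal and $B$ is a discrete valuation ring. Let $\nu_\eta$ be its
valuation, scaled so that $\nu_\eta(a)=1$. All positive multiples of $D$ have
the same associated points. Hence a local section of $\KK$ lies in $\OO_Y(m)$
if and only if it has value at least $m$ at every $\eta$ in its domain.

The sheaf $\KK$ is the direct image of $\OO_{Y\smallsetminus D}$ under an
affine open immersion, so it has no cohomology with supports in $D$.
Therefore $\HH^1_D(Y,\OO_Y(n))=\HH^0(Y,\KK/\OO_Y(n))$. Suppose that this
module has a non-zero element. Represent it on a finite open cover by sections
$s_\alpha\in\KK(V_\alpha)$ whose differences lie in $\OO_Y(n)$. Then
\[
\rho:=\min\{\nu_\eta(s_\alpha):\eta\in V_\alpha\}<n\le0,
\]
the minimum being taken over all $\alpha$ and $\eta$. Choose an integer $q>0$
with $q\rho\in\ZZ$. Each $s_\alpha^q$ is a section of $\OO_Y(q\rho)$.

Fix $\eta$ at which the minimum is attained, and let $W$ be its reduced
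closure, a component of $D$. Whenever $\eta\in V_\alpha\cap V_\beta$,
\[
\nu_\eta(s_\alpha^q-s_\beta^q)\ge n+(q-1)\rho>q\rho .
\]
So the restrictions of the $s_\alpha^q$ to $W$ glue to a section of
$\OO_Y(q\rho)|_W$, which is non-zero by the choice of $\eta$. But a negative
power of an ample line bundle on an integral projective variety of positive
dimension has no non-zero section.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $n\le0$. Then $M_n=0$. Moreover, if $\HH^2_E(X,\OO_X(n))=0$, then
$\HH^2_E(X,\OO_X(n-1))=0$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:supp1} and the lemma applied to
$(X,E)$.

For the second, let $R'$ be the localization of the polynomial ring
$R[u_1,\dots,u_r]$ at the extension of $\fm$, and let $X'$, $E'$ be the base
changes to $R'$. Let $Y\subseteq X'$ be the zero scheme of the section
$\sum u_ia_it$ of $\OO_{X'}(1)$, and put $D=Y\cap E'$. On the $i$th chart,
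$Y$ is defined by the non-zero-divisor $u_i+\sum_{j\ne i}u_ja_j/a_i$.
Eliminating $u_i$, we see that the coordinate ring $C_i$ of $Y$ there is a
localization of a polynomial ring over $B_i$. Hence $a_i$ is a
non-zero-divisor in $C_i$, and $C_i$ is integrally closed in $C_i[1/a_i]$.
The components of $E'$ have dimension two, so those of $D$ have dimension at
least one. Thus the lemma applies to $(Y,D)$, and the sequence
\[
0\to\OO_{X'}(n-1)\to\OO_{X'}(n)\to\OO_Y(n)\to0
\]
yields an injection
$\HH^2_{E'}(X',\OO_{X'}(n-1))\hookrightarrow\HH^2_{E'}(X',\OO_{X'}(n))$.
Cohomology with supports commutes with the faithfully flat base change
$R\to R'$, and the claim follows.
\end{proof}

\section{Proofs}\label{sec:proofs}

Assume now that $\HH^2(X,\OO_X)=0$. For $n\ge0$ the sheaf $\OO_X(n)$ is
globally generated, and $\HH^2(X,-)$ is right exact on coherent sheaves. So
\begin{equation}\label{eq:H2}
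\HH^2(X,\OO_X(n))=0\qquad(n\ge0).
\end{equation}
Also, $M_n=0$ for $n\le0$ by Proposition~\ref{prop:negative}, and for $n\gg0$
by Serre vanishing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\eqref{a}: By \eqref{eq:supp2} and \eqref{eq:H2}, we have
$\HH^2_E(X,\OO_X(n))=0$ for $n\ge0$. Proposition~\ref{prop:negative} extends
this to all $n$, so $\HH^3_\fn(A)=0$ by \eqref{eq:dictionary}.

Take $q>0$ such that $M_n=0$ for all $n\ge q$. Local cohomology commutes with
passage to Veronese subrings, so \eqref{eq:dictionary} shows that
$\bigoplus_nA_{qn}$ is Cohen--Macaulay. Its localization at $(a_it)^q$ is a
Laurent polynomial ring over $B_i$. Hence $X$ is Cohen--Macaulay, and so is
the Cartier divisor $E$.

\medskip
\eqref{b}: Consider $0\to\OO_X\to\OO_X(-1)\to\OO_E(-1)\to0$. The first map is
bijective on global sections by \eqref{eq:H0}, and
$M_0=M_{-1}=\HH^2(X,\OO_X)=0$. Thus $\OO_E(-1)$ has cohomology only in degree
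two, and
\[
\HH^2(X,\OO_X(-1))\cong\HH^2(E,\OO_E(-1)).
\]
The common length is $\chi(\OO_E(-1))$, the value at $n=-1$ of the Hilbert
polynomial $\bar e_0(I)\binom{n+2}2-\bar e_1(I)(n+1)+\bar e_2(I)$ of $G$.
This value is $\bar e_2(I)$. The module on the right is killed by
$\overline I$, and the one on the left embeds in $\HH^3_\fm(R)$ by \eqref{a}
and \eqref{eq:supp2}.

\medskip
\eqref{c}: The sections $(\xi_1,\xi_2,\xi_3)=(xt,yt,zt)$ generate $\OO_X(1)$,
so their Koszul complex is exact. Twist it by $n\ge2$ and cut it in the
middle:
\begin{gather*}
0\to\OO_X(n-3)\to\OO_X(n-2)^{\oplus3}\to\FF(n)\to0,\\
0\to\FF(n)\to\OO_X(n-1)^{\oplus3}\to\OO_X(n)\to0.
\end{gather*}
By \eqref{eq:H2}, the first sequence gives $\HH^2(X,\FF(n))=0$. We obtain
exact sequences
\begin{gather}
M_{n-2}^{\oplus3}\to\HH^1(X,\FF(n))\to\HH^2(X,\OO_X(n-3))\to0,
\label{eq:K1}\\
0\to\overline{I^n}/Q\overline{I^{n-1}}\to\HH^1(X,\FF(n))\to
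M_{n-1}^{\oplus3}\xrightarrow{\ \phi_n\ }M_n\to0,\label{eq:K2}
\end{gather}
where $\phi_n(m_1,m_2,m_3)=\sum\xi_im_i$. Since $M_0=0$, the case $n=2$ of
\eqref{eq:K1} identifies $\HH^1(X,\FF(2))$ with $\HH^2(X,\OO_X(-1))$. Then
\eqref{eq:K2} is the required sequence, with $\phi=\phi_2$, and
\eqref{eq:cech} gives its other form.

By \eqref{a} and \eqref{eq:dictionary}, $A$ is Cohen--Macaulay if and only if
every $M_n$ is zero. As $\phi_n$ is surjective for $n\ge2$, this happens if
and only if $M_1=0$.

\medskip
\eqref{d}: For $n\ge3$, the first map of \eqref{eq:K1} is surjective by
\eqref{eq:H2}. Combining this with \eqref{eq:K2}, we find that the Koszul
sequence
\begin{equation}\label{eq:linear}
M_{n-2}^{\oplus3}\to M_{n-1}^{\oplus3}\xrightarrow{\ \phi_n\ }M_n\to0
\qquad(n\ge3)
\end{equation}
is exact.

Suppose that $A$ is not Cohen--Macaulay and that two elements generate
$\ker\phi$. By \eqref{c} there is a non-zero $R$-linear map
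$\lambda_1\colon M_1\to\Bbbk$. The image of $\ker\phi$ in $\Bbbk^3$ under
$\lambda_1^{\oplus3}$ has dimension at most two. So there is a non-zero
$(c_1,c_2,c_3)\in\Bbbk^3$ such that
\begin{equation}\label{eq:choice}
\textstyle\sum_ic_i\lambda_1(m_i)=0\qquad
\text{for all }(m_1,m_2,m_3)\in\ker\phi.
\end{equation}
We construct, for every $n\ge2$, a non-zero $R$-linear map
$\lambda_n\colon M_n\to\Bbbk$ with
\[
\lambda_n(\xi_im)=c_i\lambda_{n-1}(m)\qquad(m\in M_{n-1},\ i=1,2,3).
\]
Given $\lambda_{n-1}$, it is enough to check that the non-zero map
$(m_1,m_2,m_3)\mapsto\sum c_i\lambda_{n-1}(m_i)$ kills $\ker\phi_n$. For
$n=2$ this is \eqref{eq:choice}. For $n\ge3$, it follows from
\eqref{eq:linear} and the identity
\[
c_i\lambda_{n-1}(\xi_jm)-c_j\lambda_{n-1}(\xi_im)
=(c_ic_j-c_jc_i)\lambda_{n-2}(m)=0\qquad(m\in M_{n-2}).
\]
Hence $M_n\ne0$ for every $n\ge1$, contradicting Serre vanishing.
\end{proof}

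\section{Further remarks}\label{sec:remarks}

\begin{remark}
Write $\mu$ for the minimal number of generators. If $M_1\ne0$, the proof of
\eqref{d} gives more:
\[
\mu(\ker\phi)\ge\mu(M_1)+2.
\]
Indeed, let $\lambda_1$ and $c$ take values in an algebraic closure of
$\Bbbk$. The pairs $([\lambda_1],[c])$ form the Segre variety
$\mathbb P^{\mu(M_1)-1}\times\mathbb P^2$, of dimension $\mu(M_1)+1$.
Condition \eqref{eq:choice} imposes $\mu(\ker\phi)$ linear equations on it.
If $\mu(\ker\phi)\le\mu(M_1)+1$, they have a solution, and the same induction
gives a contradiction. This count is an instance of the classical bound on
the height of an ideal of maximal minors; see \cite{EN}.
\end{remark}

We end by showing that the number three in Theorem~\ref{thm:main}\eqref{d}
cannot be raised, even when $R$ is regular. The ideal below is similar in
shape to one of Huckaba and Huneke \cite{HH}, for which $\bar e_3=1$; see
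\cite[Example~3.8]{MORT}.

\begin{example}\label{ex:sharp}
Let $S=\mathbb C[u,v,w]$ and $R=S_{(u,v,w)}$, and put
\[
J=(u^4-w^4,\ v^4-w^4)\subseteq S,\qquad I=\fm J+\fm^6.
\]
All powers of $I$ are extended from homogeneous $(u,v,w)$-primary ideals, so
we compute in $S$. Expanding $I^n=\sum_{e=0}^n\fm^{6n-5e}J^e$, we find that
its part of degree $d$ is
\begin{equation}\label{eq:powers}
(I^n)_d=\begin{cases}
0,&d<5n,\\
(J^{6n-d})_d,&5n\le d<6n,\\
S_d,&d\ge6n.
\end{cases}
\end{equation}

\emph{Every $I^n$ is integrally closed.} The ideal $J$ is the intersection of
the ideals $P_1,\dots,P_{16}$ of sixteen distinct points of $\mathbb P^2$.
Since $J$ is a complete intersection, its powers are unmixed, so
$J^e=\bigcap_iP_i^e$. For each $i$, choose linear coordinates of which the
first two generate $P_i$, and let $\nu_i$ be the monomial valuation with
weights $(2,2,1)$. A form $f$ of degree $d$ lies in $P_i^e$ if and only if
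$\nu_i(f)\ge d+e$. By \eqref{eq:powers},
\[
I^n=\{f\in R:\operatorname{ord}_\fm(f)\ge5n\text{ and }
\nu_i(f)\ge6n\text{ for all }i\}.
\]
This is an intersection of valuation ideals, hence integrally closed.

\emph{The Hilbert function.} The Hilbert function $h$ of $S/J$ takes the
values $1,3,6,10,13,15$ in degrees $0,\dots,5$, and $16$ from degree $6$ on.
Since $J^k/J^{k+1}\cong(S/J)(-4k)^{\oplus(k+1)}$, formula \eqref{eq:powers}
gives
\[
\length_R(R/I^n)=\binom{5n+2}3+\sum_{e=1}^n\sum_{k=0}^{e-1}(k+1)\,h(6n-e-4k).
\]
Every argument of $h$ here is at least $n+4$. Therefore
\[
\length_R(R/I^n)=\binom{5n+2}3+16\binom{n+2}3\qquad(n\ge2),
\]
whereas $\length_R(R/I)=50$ is one less than the value of this polynomial at
$n=1$. The Hilbert series of $G$ is thus
\[
\frac{51+80T+10T^2-(1-T)^4}{(1-T)^3}
=\frac{50+84T+4T^2+4T^3-T^4}{(1-T)^3}.
\]
We read off $(\bar e_0,\bar e_1,\bar e_2,\bar e_3)=(141,100,10,0)$. The
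numerator has a negative coefficient, so neither $G$ nor $A$ is
Cohen--Macaulay.

Finally, let $Q$ be a minimal reduction of $I$. Then $R/Q$ has length $141$,
$Q/QI\cong(R/I)^{\oplus3}$ has length $150$, and $R/I^2$ has length $284$. So
$I^2/QI$ has length $7$, and \eqref{eq:defect} gives
$\length_R(\ker\phi)=10-7=3$.
\end{example}

\begin{remark}
In Example~\ref{ex:sharp} the ring $R$ is regular, $\bar e_3(I)=0$, and $A$
is not Cohen--Macaulay. The parameter ideal $Q$ has the same normal
filtration as $I$, so it is a counterexample to Itoh's conjecture. The
example contradicts the affirmative solutions announced in the preprints
\cite{Pu22,Pu24}, which would have made Theorem~\ref{thm:main}\eqref{d}
vacuous. Since $I$ becomes invertible after blowing up the origin and then
sixteen points, it also contradicts the assertion about finitely supported
ideals in \cite[Example~5.2]{KM}. That assertion plays no part in the proof
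of their main theorem.
\end{remark}

\end{document}
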